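# SPECIAL LAGRANGIAN CYCLES, BORDISM, AND CHARACTERISTIC CLASSES OF NORMAL BUNDLES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that special Lagrangian submanifolds of compact simply connected Calabi–Yau manifolds generate the oriented bordism groups in all dimensions $n\geq 3$. If $4\nmid n$, they satisfy no relations among integral or mod $p$ characteristic classes beyond those valid for all oriented $n$-manifolds. For every $n\geq 5$ we obtain examples whose normal bundles are not Spin$^c$, and, in non-simply connected Calabi–Yau manifolds, examples whose homology classes have no Spin$^c$ representative at all.

## 1. INTRODUCTION

A D-brane can wrap a submanifold only if the normal bundle is Spin$^c$, at least in the absence of a $B$-field [12]. In a Calabi–Yau manifold this is automatic for complex submanifolds. Bryant and Sharpe [9] observed that it is also automatic for special Lagrangian submanifolds of dimension at most four, and did not expect this to persist in higher dimensions. Bohr, Hanke and Kotschick [4] studied the condition as a refinement of Thom's problem of realising cycles by submanifolds [22]. They found homology classes for which it can never be met, and Lagrangian submanifolds of compact Kähler manifolds which violate it. They left open whether such Lagrangians exist in Calabi–Yau manifolds.

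Behind this lies a more general question. The argument of Bryant and Sharpe uses only a property common to all oriented manifolds of dimension at most four. Does being special Lagrangian in a compact Calabi–Yau manifold force any relation among characteristic classes which is not already forced by the dimension? Compactness matters here: without it there are general existence theorems, such as that of Bryant [8].

In section 2 we answer the question of [4]. The Wu manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$ is special Lagrangian in a simply connected projective manifold with holonomy $\mathrm{SU}(5)$, and there are similar examples in all higher dimensions.

Section 3 contains the main results. We prove that special Lagrangian submanifolds generate the oriented bordism groups, both of a point and of the spaces which detect Steenrod operations. From this we deduce that the answer to the general question is no. For odd primes this holds in every dimension $n\geq 3$. For integral and mod 2 classes our proof requires that $n$ is not divisible by 4; in the remaining dimensions it gives the conclusion only after raising $n$ by one.

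In section 4 we show that the failure of the Spin$^c$ condition can be homological: the Poincaré dual of a smooth special Lagrangian submanifold can have non-zero $Sq^3$. This never happens for complex subvarieties [2]. We also exhibit, in each dimension $n\geq 3$, a special Lagrangian submanifold whose finite covers realise a multiple of every $n$-dimensional homology class of every space.

All our examples come from antiholomorphic involutions, a well-known source of special Lagrangians, see [7]. The point is that two standard operations of bordism theory can be carried out within Calabi–Yau geometry. They are passage to the orientation cover, and the operation of Wall [23] and Atiyah [1] which dualises $w_1$. The complex analogue of the second was used by Limonchenko, Lü and Panov [17] to generate $\Omega^{\mathrm{SU}}_*[\frac12]$ by Calabi–Yau hypersurfaces. The reduction of relations among characteristic classes to bordism follows Brown and Peterson [5].

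## 2. Realisation of real loci by special Lagrangian submanifolds

All manifolds are smooth, and closed unless a boundary is mentioned. A *Calabi–Yau $n$-fold* is a connected Ricci-flat Kähler manifold $(X,\omega)$ of complex dimension $n$ with a holomorphic volume form $\Omega$. We call it *strict* if it is projective and simply connected with holonomy $\mathrm{SU}(n)$. For $n\geq 3$, Yau's theorem [24] and the decomposition theorem [3] show that a simply connected projective $n$-fold with trivial canonical bundle is strict as soon as $H^i(X,\mathcal O_X)=0$ for $0<i<n$.

An $n$-dimensional submanifold $L\subset X$ is *special Lagrangian* if $\omega$ and $\operatorname{Im}\Omega$ restrict to zero on it. It is then oriented by $\operatorname{Re}\Omega$, and the complex structure identifies its normal bundle with $TL$. Thus statements about the tangent bundle of $L$ are also statements about its normal bundle.

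A *real* projective manifold $F$ is a connected complex projective manifold with an antiholomorphic involution. We write $F(\mathbb R)$ for the fixed set, called the real locus. The following is standard, cf. [7].

**Lemma 1.** *Let $X$ be a real projective manifold with trivial canonical bundle. Then $X$ has a Calabi–Yau structure for which every component of $X(\mathbb R)$ is special Lagrangian.*

*Proof.* Let $\sigma$ be the involution. If $\omega_0$ is a Kähler form, so is $\omega_0-\sigma^*\omega_0$. By uniqueness, the Ricci-flat form $\omega$ in its class satisfies $\sigma^*\omega=-\omega$. After multiplying $\Omega$ by a constant we have $\sigma^*\Omega=\overline\Omega$. Hence $\omega$ and $\operatorname{Im}\Omega$ restrict to zero on the fixed set. $\square$

We shall use Bertini's theorem over $\mathbb R$ in the following form: if a real line bundle is globally generated, then the real sections with smooth zero divisor are dense among all real sections. This holds because a non-empty Zariski open subset of $\mathbb C^N$ meets $\mathbb R^N$ in a dense set.

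**Lemma 2.** *Let $F$ be a simply connected real projective manifold of dimension $n\geq 3$ such that $K_F^{-1}$ is globally generated and big. Then the orientation double cover of $F(\mathbb R)$ is the real locus of a strict Calabi–Yau $n$-fold.*

*Proof.* The real part of $K_F^{-1}$ over $F(\mathbb R)$ is $\Lambda^nTF(\mathbb R)$, whose square is canonically oriented. The sum of the squares of a real basis of $H^0(F,K_F^{-1})$ is a section of $K_F^{-2}$ which is positive on $F(\mathbb R)$. Perturb it to a real section $s$, still positive there, with smooth zero divisor. Put
$$X=\{\,y\in K_F^{-1}\mid y^2=s\,\},$$
and let $\pi\colon X\to F$ be the projection. This branched double cover is a real projective manifold, with trivial canonical bundle by the Hurwitz formula. Its real locus is the unit sphere bundle of $\Lambda^nTF(\mathbb R)$, that is, the orientation cover.

We have $\pi_*\mathcal O_X=\mathcal O_F\oplus K_F$. The Kawamata–Viehweg theorem gives $H^i(F,\mathcal O_F)=0$ for $i>0$. Together with Serre duality this shows $H^i(X,\mathcal O_X)=0$ for $0<i<n$.

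It remains to show that $X$ is simply connected. The ramification divisor $R=\{y=0\}$ belongs to the base point free and big linear system $|\pi^*K_F^{-1}|$. By [13, Theorem 2.1] it is connected and $\pi_1(R)\to\pi_1(X)$ is onto. So its preimage in the universal cover $\widetilde X$ is connected. It follows that the covering involution of $\pi$ has exactly one lift $\iota$ to $\widetilde X$ with a fixed point. By this uniqueness, $\pi_1(X)$ commutes with $\iota$ and acts freely on $\widetilde X/\iota$. The quotient is $F$, which is simply connected, so $\pi_1(X)=1$. $\square$

Let $\mathcal F$ be the class of manifolds $F(\mathbb R)$, where $F$ is a real projective manifold with $K_F^{-1}$ very ample. Such an $F$ is Fano, hence simply connected. By Lemmas 1 and 2, every connected orientable member of $\mathcal F$ of dimension $n\geq 3$ is special Lagrangian in a strict Calabi–Yau $n$-fold. The non-orientable members will enter through the next lemma.

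**Lemma 3.** *Let $A\in\mathcal F$ have dimension $n+1\geq 4$. Then $\Lambda^{n+1}TA$ has a section, transverse to the zero section, whose zero set is the real locus of a strict Calabi–Yau $n$-fold.*

*Proof.* Write $A=F(\mathbb R)$, and choose a real section of $K_F^{-1}$ with smooth zero divisor $X$. Its restriction to $A$ is a transverse section of $\Lambda^{n+1}TA$ with zero set $X(\mathbb R)$. By adjunction $K_X$ is trivial. The Lefschetz hyperplane theorem gives $\pi_1(X)=1$ and $H^i(X,\mathcal O_X)=H^i(F,\mathcal O_F)=0$ for $0<i<n$. $\square$

*Example* 1. The class $\mathcal F$ is closed under products. It contains the spaces $\mathbb RP^k$, and the spheres $S^k$ with $k\geq 1$, which are real loci of quadrics. It contains the real Milnor hypersurfaces, because a smooth hypersurface of bidegree $(1,1)$ in $\mathbb P^i\times\mathbb P^j$, with $i,j\geq 1$, has anticanonical bundle $\mathcal O(i,j)$.

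If $Y$ is a complex projective manifold with $K_Y^{-1}$ very ample, then $Y$ is the real locus of $Y\times\overline Y$ for the involution exchanging the factors. Hence $\mathcal F$ also contains the spaces $\mathbb CP^k$ and the complex Milnor hypersurfaces.

We can now settle the question of [4]. Recall that the Wu manifold $W=\mathrm{SU}(3)/\mathrm{SO}(3)$ is simply connected, with $H^2(W,\mathbb Z)=0$ and $w_2(W)\neq 0$. In particular it is not Spin$^c$.

**Theorem 1.** *For every $n\geq 5$ there is a strict Calabi–Yau $n$-fold containing a special Lagrangian submanifold whose normal bundle is not* Spin$^c$. *The submanifold can be taken to be $W$ for $n=5$, and $W\times S^{n-5}$ for $n>5$.*

*Proof.* By Example 1 it suffices to show that $W\in\mathcal F$. Let $\Lambda$ be the variety of Lagrangian subspaces of the complexification of the symplectic vector space $\mathbb R^6=\mathbb C^3$. It has dimension 6, and $K_\Lambda^{-1}=\mathcal O(4)$ in the Plücker embedding. Its real locus is $\mathrm U(3)/\mathrm O(3)$.

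The real 3-form $\operatorname{Im}(dz_1\wedge dz_2\wedge dz_3)$ is a real linear form in the Plücker coordinates. On the columns of $A\in\mathrm U(3)$ it takes the value $\operatorname{Im}\det A$. Its zero set in $\Lambda(\mathbb R)$ is therefore
$$\{\,A\in \mathrm U(3)\mid \det A=\pm1\,\}/\mathrm O(3)=W .$$
This set is cut out transversally, since the derivative of $\operatorname{Im}\det(e^{it}A)$ at $t=0$ is $\pm3$ there. So every nearby real hyperplane also meets $\Lambda(\mathbb R)$ in a copy of $W$. Choose one whose intersection $F$ with $\Lambda$ is smooth. Then $K_F^{-1}=\mathcal O(3)$ and $F(\mathbb R)\cong W$. $\square$

*Remark* 1. The bound $n\geq 5$ is optimal by [9]. Since $b_1(W)=0$, the five-dimensional example has no special Lagrangian deformations [18]. Hyperplane sections of $\Lambda$ are known as compactifications of $\mathrm{SL}_3/\mathrm{SO}_3$, see [19]. They take the place of the unspecified resolution used in [4].

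## 3. Bordism and relations among characteristic classes

We write $\Omega_*$ and $\mathfrak N_*$ for oriented and unoriented bordism. We need the following classical facts, see [6, 10, 21, 23].

(a) Modulo torsion, the ring $\Omega_*$ is generated by complex projective spaces and complex Milnor hypersurfaces. All its torsion has order 2.

(b) The ring $\mathfrak N_*$ is generated by real projective spaces and real Milnor hypersurfaces.

(c) Singular manifolds in a complex $K$ which represent a basis of $H_*(K,\mathbb Z_2)$ form a basis of the $\mathfrak N_*$-module $\mathfrak N_*(K)$. Likewise, if $H_*(K,\mathbb Z)$ is free, oriented singular manifolds which represent a basis of it form a basis of the $\Omega_*$-module $\Omega_*(K)$.

(d) Localised at 2, the Thom spectrum $\mathrm{MSO}$ is a wedge of Eilenberg–MacLane spectra $\Sigma^dH\mathbb Z_2$ and $\Sigma^dH\mathbb Z_{(2)}$, with $4\mid d$ for the latter. Localised at an odd prime, it is a wedge of suspensions of the Brown–Peterson spectrum $BP$.

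**Theorem 2.** *Let $n\geq 3$, and let $K$ be a point or a finite product of copies of $S^1$, $\mathbb RP^\infty$ and $\mathbb CP^\infty$. Then $\Omega_n(K)$ is generated by maps $L\to K$, where $L$ ranges over connected special Lagrangian submanifolds of strict Calabi–Yau $n$-folds.*

*Proof.* Let $S\subset\Omega_n(K)$ be the subgroup generated by such maps. We first show that $S$ contains every element killed by 2.

Recall the homomorphism $\partial\colon\mathfrak N_{n+1}(K)\to\Omega_n(K)$ of [1, 23]. Given $f\colon A\to K$, take the zero set $Z$ of any transverse section of $\Lambda^{n+1}TA$. The derivative of the section identifies the normal bundle of $Z$ with $\Lambda^{n+1}TA|_Z$, which orients $Z$. One sets $\partial[A,f]=[Z,f|_Z]$.

Suppose $2[M,g]=0$, so that $g\sqcup g$ extends over a compact oriented manifold $V$ with boundary $M\sqcup M$. Identify the two copies of $M$ to obtain a closed manifold $A$ mapping to $K$. The orientation of $V$ changes sign across the seam. Multiplying it by a defining function for $\partial V$ therefore gives a transverse section of $\Lambda^{n+1}TA$ with zero set $M$. Thus $[M,g]$ lies in the image of $\partial$.

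By (b), (c) and Example 1, the group $\mathfrak N_{n+1}(K)$ is generated by maps from members of $\mathcal F$. Lemmas 1 and 3 now show that the image of $\partial$ is contained in $S$. This proves the claim.

Write $K=P\times T$, where $P$ is the product of the factors $\mathbb RP^\infty$. The integral homology of $T$ is free, with a basis represented by products $Z_a$ of circles and complex projective spaces. Taking products with the $Z_a$ gives an isomorphism
$$\bigoplus_a\Omega_{n-\dim Z_a}(P)\longrightarrow\Omega_n(K).$$
Indeed, both sides are homology theories in $P$, and the map is an isomorphism for a point by (c).

The reduced integral homology of $P$ is killed by 2. By (d), so is its reduced oriented bordism. Using (a), we conclude that every element of $\Omega_n(K)$ is the sum of an element killed by 2 and an integral combination of maps from connected oriented members of $\mathcal F$. The first summand lies in $S$ by the claim, and the second by Lemmas 1 and 2. $\square$

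In particular, an additive oriented bordism invariant which vanishes on all special Lagrangians is zero. Characteristic classes of degree less than $n$ are not bordism invariants, but they too are controlled by Theorem 2. For $u\in H^*(\mathrm{BSO},R)$ we write $u(M)$ for $u(TM)$.

**Theorem 3.** *Let $n\geq 3$, and let $R=\mathbb Z$ or $R=\mathbb Z_p$ with $p$ prime. If $R$ is $\mathbb Z$ or $\mathbb Z_2$, assume that $4\nmid n$. For $u\in H^i(\mathrm{BSO},R)$ the following are equivalent.*

1. *The class $u$ vanishes on the normal bundle of every special Lagrangian submanifold of every strict Calabi–Yau $n$-fold.*
2. *$u(M)=0$ for every closed oriented $n$-manifold $M$.*

The proof uses test classes $y_r\in H^r(K_r,R)$, defined as follows.

- For $R=\mathbb Z_2$ and $r\geq 1$, let $K_r=(\mathbb RP^\infty)^r$ and let $y_r=x_1\cdots x_r$ be the product of the generators of degree one.
- For $R=\mathbb Z$ and $r\geq 2$, let $K_r=(\mathbb RP^\infty)^{r-1}$ and $y_r=\overline\beta(x_1\cdots x_{r-1})$, where $\overline\beta$ is the integral Bockstein. In this case we put $p=2$.
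- For $R=\mathbb Z_p$ with $p$ odd and $r=2s+\varepsilon\geq 1$, where $\varepsilon\in\{0,1\}$, let $K_r=(\mathbb CP^\infty)^s\times(S^1)^\varepsilon$ and let $y_r$ be the product of the generators.

Integral classes are reduced mod 2 without change of notation. We rely on two standard facts about the Steenrod algebra.

First, let $I=(i_1,i_2,\dots)$ be an admissible sequence of excess $e(I)$, and let $y$ have degree $r$. Then $Sq^Iy=0$ if $e(I)>r$, and $Sq^Iy$ has degree $2i_1$ if $e(I)=r$. The classes $Sq^I(x_1\cdots x_r)$ with $e(I)\leq r$ are linearly independent, see [20, §1.6].

Second, for odd $p$, the Milnor basis element $\mathcal P^{(j_1,j_2,\dots)}$ vanishes on classes of degree less than $2\sum j_k$, see [16].

**Lemma 4.** *Let $n$ and $R$ be as in Theorem 3, and let $v\in H^{n-r}(\mathrm{BSO},\mathbb Z_p)$. Suppose that*
$$\langle v(N)\cup f^*y_r,[N]\rangle=0\quad\text{for all }[N,f]\in\Omega_n(K_r).$$
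*Let $M$ be a closed oriented $n$-manifold and $y\in H^r(M,R)$, where $y$ is assumed to be torsion if $R=\mathbb Z$. Then $\langle v(M)\cup y,[M]\rangle=0$.*

*Proof.* Let $\overline v$ be the characteristic class whose value on the stable normal bundle of a manifold is the value of $v$ on its tangent bundle, and let $U$ be the Thom class of $\mathrm{MSO}$. For any space $K$ and any $z\in H^r(K,\mathbb Z_p)$, the homomorphism
$$\Phi_z\colon\Omega_n(K)=\pi_n(\mathrm{MSO}\wedge K_+)\longrightarrow\mathbb Z_p,\qquad [N,f]\longmapsto\langle v(N)\cup f^*z,[N]\rangle,$$
is evaluation of $\overline vU\otimes z$ on the Hurewicz image.

Localise at $p$, and consider a summand $\Sigma^dE$ of $\mathrm{MSO}$ as in (d). The cohomology of $E$ is generated by its bottom class $\iota$ over the Steenrod algebra; for odd $p$ the reduced powers suffice. So $\overline vU$ restricts to the suspension of $a\iota$ for some operation $a$. Operations of positive degree vanish on spherical homology classes. Hence, by the Cartan formula, $a\iota\otimes z$ and $\iota\otimes\chi(a)z$ take the same values on such classes, where $\chi$ is the conjugation. Put $\theta=\chi(a)$. On the summand $E_{n-d}(K)$ of $\Omega_n(K)_{(p)}$ we then have
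$$\Phi_z(h)=\langle\theta z,\overline h\rangle,$$
where $\overline h\in H_{n-d}(K,\mathbb Z_p)$ is the image of $h$. The operation $\theta$ does not depend on $K$ or $z$. We know that $\Phi_{y_r}=0$, and we show that $\Phi_y$ vanishes on each summand for $K=M$.

Suppose that $p$ is odd, so $E=BP$. As $K_r$ has torsion-free homology, $BP_*(K_r)\to H_*(K_r,\mathbb Z_p)$ is onto, and so $\theta y_r=0$. If $\sum j_k\leq s$, then $\mathcal P^{(j_1,j_2,\dots)}y_r$ is the sum of all monomials obtained from $y_r$ by raising, for each $k$, exactly $j_k$ of the generators of degree two to the power $p^k$. These sums are linearly independent. Hence $\theta$ involves only basis elements with $2\sum j_k\geq 2s+2>r$, and $\theta y=0$.

Now let $p=2$. Let $\mathcal I$ be the set of admissible sequences of excess at most $r$, including the empty one, and omitting those which end in 1 if $R=\mathbb Z$. The other admissible monomials annihilate both $y$ and $y_r$. So we may assume that $\theta$ is a sum of distinct $Sq^I$ with $I\in\mathcal I$.

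The classes $Sq^Iy_r$ with $I\in\mathcal I$ are linearly independent. For $R=\mathbb Z_2$ this was recalled above. For $R=\mathbb Z$ it follows because $Sq^Iy_r=Sq^{(I,1)}(x_1\cdots x_{r-1})$, and $(I,1)$ is admissible of excess at most $r-1$.

If $E=H\mathbb Z_2$, the hypothesis gives $\theta y_r=0$, and so $\theta=0$.

Finally let $E=H\mathbb Z_{(2)}$. Then $\theta y_r$ vanishes on all integral homology classes, in particular on Bocksteins, and so $Sq^1\theta y_r=0$. Consider the possible terms $Sq^I$ of $\theta$.

- If $i_1$ is odd, then $Sq^I$ begins with $Sq^1$. So $Sq^1Sq^I=0$, and $Sq^Iy$ vanishes on integral homology classes.
- If $i_1$ is even and $e(I)=r$, then $n-d=2i_1$ is divisible by 4. This is impossible, because $4\mid d$ and $4\nmid n$.
- If $i_1>0$ is even and $e(I)<r$, then $Sq^1Sq^I=Sq^{(i_1+1,i_2,\dots)}$. These sequences are distinct members of $\mathcal I$. Since $Sq^1\theta y_r=0$, no such term occurs.
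- If $I$ is empty, then $\theta=1$. For $R=\mathbb Z_2$ this is excluded by $Sq^1y_r\neq0$. For $R=\mathbb Z$ the torsion class $y$ vanishes on integral homology classes.

Thus $\Phi_y=0$. Evaluating on the identity map of $M$ proves the lemma. $\square$

*Proof of Theorem 3.* Clearly (2) implies (1). For the converse, suppose that $u(M)\neq0$ for a connected oriented $n$-manifold $M$. We must find a special Lagrangian $L$ in a strict Calabi–Yau $n$-fold with $u(L)\neq0$.

Let $R=\mathbb Z_p$ and $r=n-i$. If $r=0$, then $u$ defines a non-zero homomorphism on $\Omega_n$, and Theorem 2 applies. If $r\geq1$, Poincaré duality gives $y\in H^r(M,\mathbb Z_p)$ with $u(M)\cup y\neq0$. By Lemma 4, the homomorphism $[N,f]\mapsto\langle u(N)\cup f^*y_r,[N]\rangle$ is non-zero on $\Omega_n(K_r)$. By Theorem 2 it is non-zero on some special Lagrangian $L\to K_r$, and then $u(L)\neq0$.

Let $R=\mathbb Z$, and suppose that $u$ has infinite order. Then it is rationally a non-zero polynomial in the Pontryagin classes. By [22] it is non-zero on some product $C$ of complex projective spaces of real dimension $i\leq n$. We take $L=C\times(S^1)^{n-i}$, which is an orientable member of $\mathcal F$.

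It remains to treat torsion classes. All torsion in $H^*(\mathrm{BSO},\mathbb Z)$ has order 2, so $u=\overline\beta v$ for a mod 2 class $v$ of degree $i-1$. Put $r=n-i+1$. For any oriented $n$-manifold $N$ we have $u(N)=0$ if and only if $v(N)\cap[N]$ is the reduction of an integral homology class. By the universal coefficient theorem, the annihilator of these reductions in $H^r(N,\mathbb Z_2)$ is the reduction of the torsion subgroup of $H^r(N,\mathbb Z)$. Therefore
$$u(N)\neq0\iff v(N)\cup y\neq0\ \text{ for some torsion class }y\in H^r(N,\mathbb Z).$$
Apply this to $M$; the existence of a non-zero torsion class forces $r\geq2$. Lemma 4 and Theorem 2 give a special Lagrangian $L$ and a map $f\colon L\to K_r$ with $v(L)\cup f^*y_r\neq0$. As $f^*y_r$ is torsion, $u(L)\neq0$. $\square$

*Remark* 2. Suppose that $4\mid n$ and that an integral or mod 2 class $u$ is non-zero on an oriented $n$-manifold $M$. Applying Theorem 3 to $M\times S^1$ shows that $u$ is non-zero on a special Lagrangian of dimension $n+1$. We do not know whether dimension $n$ always suffices. The hypothesis $4\nmid n$ was used only to exclude squares of classes of even degree in Lemma 4. These can be non-zero on integral homology without being detected by our test spaces.

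## 4. Further examples

Theorem 1 concerns individual submanifolds. As shown in [4], a submanifold whose normal bundle is not Spin$^c$ may well be homologous to one whose normal bundle is. We now construct special Lagrangians for which no such replacement exists. A Calabi–Yau manifold is spin, so an oriented submanifold has Spin$^c$ normal bundle exactly when it is itself Spin$^c$.

**Theorem 4.** *For every $n\geq5$ there is a projective Calabi–Yau $n$-fold $X$ with a connected special Lagrangian submanifold $L$ such that no map $f\colon N\to X$ from a closed* Spin$^c$ *manifold satisfies $f_*[N]\equiv[L] \bmod 2$. In particular, no submanifold homologous to $L$ has* Spin$^c$ *normal bundle. For $n=5$ one can take $\pi_1(X)=\mathbb Z_2\times\mathbb Z_2$.*

*Proof.* For $m=3,4$ let $Y_m\subset\mathbb CP^{2m-1}$ be given by
$$z_i^2=\sum_{j=1}^m\frac{u_j^2}{i+j},\qquad i=1,\dots,m,$$
in homogeneous coordinates $[u:z]$. All minors of the Cauchy matrix $(1/(i+j))$ are non-zero. So any $m$ columns of the $m\times2m$ coefficient matrix of these equations are independent, and each point of $Y_m$ has at least $m+1$ non-zero coordinates. It follows that $Y_m$ is a smooth complete intersection of dimension $m-1$. It is simply connected, with trivial canonical bundle.

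Give $Y_m$ the Ricci-flat metric in the hyperplane class. The real points with all $z_i>0$ form a component of the real locus. This is a special Lagrangian sphere $S^{m-1}$, parametrised by the unit vectors $u$.

Let $\rho$ change the sign of $u_1$, and let $\tau$ change the signs of all the $u_j$. These commuting involutions are isometries preserving the sphere. By the residue formula they multiply the holomorphic volume form by $-1$ and $(-1)^m$ respectively. Moreover $\tau$ acts freely on $Y_m$, since a fixed point would have $u=0$ or $z=0$.

Hence the group $G\cong\mathbb Z_2\times\mathbb Z_2$ generated by $(\tau,\rho)$ and $(1,\tau)$ acts freely on $Y_3\times Y_4$, preserving the Calabi–Yau structure. We obtain a special Lagrangian submanifold
$$L=(S^2\times S^3)/G\ \subset\ X=(Y_3\times Y_4)/G,$$
and the inclusion induces an isomorphism on fundamental groups.

The manifold $L$ is the projectivisation of $\lambda\oplus\mathbb R^3$, where $\lambda$ is the tautological line bundle over $\mathbb RP^2$. Thus
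$$H^*(L,\mathbb Z_2)=\mathbb Z_2[a,t]/(a^3,\ t^4+at^3),$$
with $a$ and $t$ of degree one and top class $a^2t^3$. Both generators extend to $X$, so there is a class $y\in H^2(X,\mathbb Z_2)$ restricting to $at$. On $L$ we have
$$Sq^2Sq^1(at)=Sq^2(a^2t+at^2)=a^4t+at^4=a^2t^3\neq0 .$$
So $\langle Sq^2Sq^1y,[L]\rangle=1$.

For $n>5$, multiply $X$ by $n-5$ copies of the square elliptic curve and $L$ by a real circle in each. Multiply $y$ by degree one classes on these curves which are non-zero on the circles. Positive Steenrod squares vanish on the new classes, so $\langle Sq^2Sq^1y,[L]\rangle=1$ still holds.

Now let $N$ be a Spin$^c$ $n$-manifold and $f\colon N\to X$ a map. Then $Sq^1w_2(N)=0$, and Wu's formula gives, in the top degree,
$$Sq^2Sq^1f^*y=w_2(N)\cup Sq^1f^*y=Sq^1\bigl(w_2(N)\cup f^*y\bigr)=0 .$$
Therefore $f_*[N]\not\equiv[L]\bmod2$. $\square$

*Remark* 3. Let $\varphi$ be the Poincaré dual of $[L]$. As $X$ is spin and $\chi(Sq^3)=Sq^2Sq^1$, we have $Sq^3\varphi\cup y=\varphi\cup Sq^2Sq^1y\neq0$. Thus $\varphi$ supports the first differential in the Atiyah–Hirzebruch spectral sequence for complex K-theory. In physical terms, $L$ is a supersymmetric cycle whose homology class underlies no K-theory charge.

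These manifolds $X$ are not strict; for $n=5$ the restricted holonomy is $\mathrm{SU}(2)\times\mathrm{SU}(3)$. If finite holonomy is allowed, special Lagrangians which are not Spin$^c$ can also be obtained by complexifying the flat manifolds of [15].

We end by returning to Steenrod's problem. Thom [22] proved that some non-zero multiple of every integral homology class is the image of the fundamental class of a manifold. Gaifullin [14] showed that the finite covers of a single manifold suffice in each dimension. Lemma 2 places such a manifold in a Calabi–Yau manifold.

**Proposition 1.** *For every $n\geq3$ there is a strict Calabi–Yau $n$-fold containing a connected aspherical special Lagrangian submanifold $L$ with the following property. For every space $K$ and every $x\in H_n(K,\mathbb Z)$ there are a finite cover $\widehat L\to L$ and a map $f\colon\widehat L\to K$ such that $f_*[\widehat L]=kx$ for some integer $k\neq0$.*

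*Proof.* Let $F$ be the smooth projective toric variety of the $n$-dimensional permutohedron, with its standard real structure. It is simply connected. Its fan is cut out by the hyperplanes $t_i=t_j$ in $\mathbb R^{n+1}/\mathbb R(1,\dots,1)$, and the primitive generators of its rays are the indicator vectors of the non-empty proper subsets of $\{1,\dots,n+1\}$.

The function $\max t_i-\min t_i$ is linear on each cone and equals 1 on each of these generators, so it corresponds to $K_F^{-1}$. It is convex, and positive away from the origin. Hence $K_F^{-1}$ is globally generated and big. By Lemmas 1 and 2, a component $L$ of the orientation cover of $F(\mathbb R)$ is special Lagrangian in a strict Calabi–Yau $n$-fold.

The manifold $F(\mathbb R)$ is a small cover of the permutohedron in the sense of [11]. By [14, §§2–3], every such small cover is aspherical and has a connected oriented finite cover with the stated realisation property. This cover factors through $L$. $\square$

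In particular, every closed oriented $n$-manifold is dominated by an immersed special Lagrangian in one fixed Calabi–Yau $n$-fold. We have not shown that every closed oriented manifold is itself special Lagrangian in a compact Calabi–Yau manifold, and we do not know whether this is true. Theorems 2 and 3 show that it cannot be refuted by an additive bordism invariant vanishing on all special Lagrangians, nor, when $4\nmid n$, by a relation among integral or mod $p$ characteristic classes.
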